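\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\IC}{\mathbf{C}}
\newcommand{\IN}{\mathbf{N}}
\newcommand{\IE}{\mathbf{E}}
\newcommand{\alg}[1]{\mathcal{#1}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[Cumulants in Exchangeability Systems]
{Cumulants in Exchangeability Systems.
A Short Proof of Good's Formula and of the Independence Criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lehner showed that the cumulants of an exchangeability system are given both by
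Good's formula and by M\"obius inversion, and that random variables are
independent exactly when their mixed cumulants vanish. We deduce both statements
directly from the moment-cumulant relation, for all partitioned cumulants and
arbitrary families of generators. In particular, the product formula of Leonov
and Shiryaev is no longer needed.
\end{abstract}

\maketitle
\tableofcontents

\hfill\parbox{.5\textwidth}{{\itshape
A new formula for cumulants was given by Good (1975).
A short proof is now given \dots}\par
I.J.~Good \cite{Goo77}}

\vskip2em

This note concerns the theorem on which Lehner's theory of noncommutative
cumulants \cite{Leh04} rests. Good \cite{Goo75} expressed the $n$-th classical
cumulant as a moment of a sum of $n$ independent copies, weighted by roots of
unity; the formula is also attributed to Cartier, see \cite{LNT20}. Lehner found
that exchangeable copies suffice. He proved that Good's expression is a M\"obius
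sum over set partitions, and that the resulting cumulants characterize
independence. Classical, free and boolean cumulants are special cases.

The argument in \cite{Leh04} has several stages. The terms of Good's expression
are sorted by kernel, and their coefficients are found by inverting an auxiliary
function on the partition lattice (Theorem~2.5, with a partitioned version in
Proposition~2.8). A cyclic shift of the copies shows that mixed cumulants vanish
(Proposition~2.2, Corollary~2.9). The converse is proved first for algebras
(Proposition~2.10). It is then extended to generators (Proposition~3.5) by means
of a noncommutative version of the product formula of Leonov and Shiryaev
\cite{LS59} (Propositions~3.3 and~3.4). Later accounts treat mixed cumulants by
Weisner's lemma \cite[\S7.1]{HL17}, or by an internal product on the dual of the
algebra of symmetric functions in noncommuting variables \cite{LNT20}.

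We shall only ever expand moments in cumulants. When Good's expression is
expanded in this way, a single term survives, so no coefficient has to be
identified with a value of the M\"obius function. The same expansion shows that
the moment identities defining independence are equivalent to the vanishing of
mixed cumulants \emph{for each tuple separately}. We can therefore pass from
generators to algebras on the side of the moments, where it amounts to removing
brackets. This disposes of the product formula and is the main saving. For the
unpartitioned Good formula alone the saving is smaller, since the original proof
was already short. Remarks~\ref{rem:good} and~\ref{rem:mixed} say which ideas
come from earlier work.

Section~\ref{sec:def} contains the definitions, and section~\ref{sec:cum} the
theorem and its complete proof. Section~\ref{sec:ex}, which the proof does not
use, treats the classical case and a formula with integer weights.

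\section{Introduction and definitions}
\label{sec:def}

\subsection{Partitions}

Let $\Pi_n$ be the lattice of partitions of $[n]=\{1,\dots,n\}$, where
$\sigma\le\pi$ means that $\sigma$ refines $\pi$. Its largest element is
$\hat1_n=\{[n]\}$. The \emph{kernel} $\ker h$ of a map $h$ on $[n]$ is the
partition into its nonempty level sets. Thus $\sigma\le\ker h$ says that $h$ is
constant on each block of $\sigma$. For two maps $h$ and $c$ on $[n]$, the map
$(h,c):j\mapsto(h(j),c(j))$ has kernel $\ker h\wedge\ker c$.

\subsection{M\"obius inversion}

If the partitions are listed in an order compatible with refinement, the
incidence matrix of the relation $\le$ is triangular with ones on the diagonal.
By definition, the \emph{M\"obius function} $\mu$ is its inverse \cite{Rot64}.
So for functions $f,g$ from $\Pi_n$ to a vector space,
\begin{equation}
\label{eq:inv}
f(\pi)=\sum_{\sigma\le\pi}g(\sigma)\quad\text{for all }\pi
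\quad\iff\quad
g(\pi)=\sum_{\sigma\le\pi}f(\sigma)\,\mu(\sigma,\pi)\quad\text{for all }\pi .
\end{equation}
In this situation $f=0$ if and only if $g=0$. We need nothing else about $\mu$.

\subsection{Exchangeability and independence}

\begin{Definition}[\cite{Leh04}]
An \emph{exchangeability system} $\alg E$ for a complex algebra $\alg A$ is given
by an algebra $\alg U$, a linear map $\tilde\phi$ on $\alg U$, and homomorphisms
$X\mapsto X^{(k)}$ from $\alg A$ to $\alg U$, $k\in\IN=\{1,2,\dots\}$, with the
following property. For each tuple $X=(X_1,\dots,X_n)\in\alg A^n$, the value
\begin{equation}
\label{eq:moment}
\phi_{\ker h}(X):=\tilde\phi\bigl(X_1^{(h(1))}\cdots X_n^{(h(n))}\bigr)
\end{equation}
depends on $h:[n]\to\IN$ only through its kernel. Equivalently, it is invariant
under permutations of $\IN$.
\end{Definition}

The map $\tilde\phi$ may take values in any complex vector space, so the
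operator-valued case is included. Units are optional. If $\alg A$, $\alg U$ and
the homomorphisms are unital, then ``the algebra generated by a set'' may be read
below in either the unital or the nonunital sense. Otherwise it has the
nonunital sense.

\begin{Definition}
A \emph{coloured tuple} from a family $(S_i)_{i\in I}$ of subsets of $\alg A$ is
a pair $(X,c)$ with $c:[n]\to I$ and $X_j\in S_{c(j)}$ for all $j\in[n]$.
Subalgebras $(\alg B_i)_{i\in I}$ are \emph{$\alg E$-independent} if every
coloured tuple from them satisfies
\begin{equation}
\label{eq:indep}
\phi_\pi(X)=\phi_{\pi\wedge\ker c}(X)\qquad\text{for all }\pi\in\Pi_n .
\end{equation}
\end{Definition}

This is the formulation used in \cite{HL17,LNT20}. The definition in
\cite{Leh04}, stated for two algebras, requires $\phi_\pi(X)=\phi_{\pi'}(X)$
whenever $\pi\wedge\ker c=\pi'\wedge\ker c$. It follows from \eqref{eq:indep},
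and it gives back \eqref{eq:indep} for $\pi'=\pi\wedge\ker c$.

\section{Cumulants}
\label{sec:cum}

\subsection{Partition lattice formulation}

Fix an exchangeability system $\alg E$ for $\alg A$.

\begin{Definition}
The \emph{cumulants} of $X\in\alg A^n$ are
$K_\pi(X)=\sum_{\sigma\le\pi}\phi_\sigma(X)\,\mu(\sigma,\pi)$, $\pi\in\Pi_n$.
By \eqref{eq:inv} they are equivalently defined by
\begin{equation}
\label{eq:mc}
\phi_\pi(X)=\sum_{\sigma\le\pi}K_\sigma(X).
\end{equation}
For a coloured tuple $(X,c)$, the cumulant $K_\sigma(X)$ is \emph{mixed} if
$\sigma\not\le\ker c$, that is, if some block of $\sigma$ carries two colours.
\end{Definition}

\begin{Definition}
Let $\pi\in\Pi_n$. For each block $B=\{k_1<\dots<k_b\}$ of $\pi$ let $\omega_B$
be a primitive $b$-th root of unity, and put
$$
X_j^{\pi,\omega}=\sum_{r=1}^{b}\omega_B^{\,r}X_j^{(k_r)}\qquad(j\in B).
$$
For $\pi=\hat1_n$ we write $X_j^\omega=\sum_{k=1}^n\omega^kX_j^{(k)}$.
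\end{Definition}

Part (a) of the following theorem is Theorem~2.5 and Proposition~2.8 of
\cite{Leh04}. Part (b) contains Propositions~2.2, 2.10 and~3.5 and Corollary~2.9
of that paper.

\begin{Theorem}[Lehner]
\label{thm:main}
\leavevmode
\begin{enumerate}
\item[(a)] For all $X\in\alg A^n$ and $\pi\in\Pi_n$,
$$
\tilde\phi(X_1^{\pi,\omega}\cdots X_n^{\pi,\omega})
=K_\pi(X)\prod_{B\in\pi}\abs B .
$$
In particular,
\begin{equation}
\label{eq:good}
\frac1n\,\tilde\phi(X_1^\omega\cdots X_n^\omega)
=\sum_{\sigma\in\Pi_n}\phi_\sigma(X)\,\mu(\sigma,\hat1_n).
\end{equation}
\item[(b)] The algebras generated by subsets $S_i\subseteq\alg A$, $i\in I$, are
$\alg E$-independent if and only if all mixed cumulants of coloured tuples from
$(S_i)_{i\in I}$ vanish.
\end{enumerate}
\end{Theorem}

Neither part is used in the proof of the other.

\subsection{Good's formula}

For a weight $a:[n]\to\IC$ and $Y\in\alg A$ write $Y^a=\sum_{k=1}^n a(k)Y^{(k)}$.

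\begin{Lemma}
\label{lem:weights}
For arbitrary weights $a_1,\dots,a_n$,
$$
\tilde\phi(X_1^{a_1}\cdots X_n^{a_n})
=\sum_{\sigma\in\Pi_n}K_\sigma(X)\prod_{C\in\sigma}t(C),
\qquad\text{where}\quad
t(C)=\sum_{k=1}^n\prod_{j\in C}a_j(k).
$$
\end{Lemma}

\begin{proof}
By \eqref{eq:moment} and \eqref{eq:mc} the left hand side equals
$$
\sum_{h:[n]\to[n]}a_1(h(1))\cdots a_n(h(n))\sum_{\sigma\le\ker h}K_\sigma(X).
$$
The maps $h$ which contribute to $K_\sigma(X)$ are obtained by choosing one value
$k$ freely for each block $C$ of $\sigma$. Their weights therefore add up to
$\prod_{C\in\sigma}t(C)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Take the weights which define the $X_j^{\pi,\omega}$. For $j\in B\in\pi$ the
weight $a_j$ is supported on $B$, so $t(C)=0$ if $C$ meets two blocks of $\pi$.
If $\emptyset\ne C\subseteq B\in\pi$, then
$$
t(C)=\sum_{r=1}^{\abs B}\omega_B^{\,r\abs C}
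=\begin{cases}\abs B&\text{if }C=B,\\ 0&\text{otherwise.}\end{cases}
$$
Hence only the term $\sigma=\pi$ remains, with coefficient
$\prod_{B\in\pi}\abs B$.
\end{proof}

\begin{Remark}
\label{rem:good}
For $\pi=\hat1_n$ the whole proof, including the lemma, reads
$$
\tilde\phi(X_1^\omega\cdots X_n^\omega)
=\sum_{h}\omega^{\sum_j h(j)}\sum_{\sigma\le\ker h}K_\sigma
=\sum_{\sigma}K_\sigma\prod_{C\in\sigma}\sum_{k=1}^n\omega^{k\abs C}
=nK_{\hat1_n}.
$$
This is the transpose of the computation in \cite{Leh04}, where the same product
of geometric sums occurs. The idea of expanding in cumulants is that of Good's
short proof in the classical case \cite{Goo77}. That proof appeals to the
additivity of cumulants, which Lemma~\ref{lem:weights} makes unnecessary. The
interchange of sums in the lemma is familiar. It is the expansion of power sums
in monomial symmetric functions \cite{Dou72}, whose relation to exchangeability
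systems is explained in \cite{LNT20}, and for pair partitions it appears in the
proof of Maxwell's theorem in \cite{Leh03}.
\end{Remark}

\subsection{Mixed cumulants}

\begin{Lemma}
\label{lem:tuple}
A coloured tuple $(X,c)$ satisfies \eqref{eq:indep} if and only if its mixed
cumulants vanish.
\end{Lemma}

\begin{proof}
Subtracting two instances of \eqref{eq:mc} gives
$$
\phi_\pi(X)-\phi_{\pi\wedge\ker c}(X)
=\sum_{\sigma\le\pi}\mathbf 1_{\{\sigma\not\le\ker c\}}\,K_\sigma(X).
$$
By \eqref{eq:inv}, the left hand side is zero for every $\pi$ if and only if the
summand is zero for every~$\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
By Lemma~\ref{lem:tuple} it remains to show that if \eqref{eq:indep} holds for
all coloured tuples from the sets $S_i$, then it holds for all coloured tuples
$(W,c)$ from the algebras they generate. By multilinearity we may assume that
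each $W_j$, $j\in[n]$, is a word in elements of $S_{c(j)}$.

Let $Y=(Y_1,\dots,Y_N)$ list the letters of $W_1,\dots,W_n$ from left to right,
and let $p(l)$ be the number of the word from which $Y_l$ comes. Then
$(Y,c\circ p)$ is a coloured tuple from the sets $S_i$. A copy of a word is the
product of the copies of its letters, so \eqref{eq:moment} gives
$$
\phi_{\ker h}(W)=\phi_{\ker(h\circ p)}(Y)
$$
for every $h:[n]\to\IN$. After renaming values, this holds for every map $h$ on
$[n]$. Apply it to $h$ and to $(h,c)$, and use \eqref{eq:indep} for $Y$ in
between:
$$
\phi_{\ker h}(W)
=\phi_{\ker(h\circ p)}(Y)
=\phi_{\ker(h\circ p,\,c\circ p)}(Y)
=\phi_{\ker(h,c)}(W).
$$
This is \eqref{eq:indep} for $(W,c)$. In the unital case some words may be empty.
That is harmless, since $p$ need not be onto; if all are empty, both sides of
\eqref{eq:indep} equal $\tilde\phi(1)$.
\end{proof}

\begin{Remark}
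\label{rem:mixed}
The ``if'' half of Lemma~\ref{lem:tuple} is the computation in
\cite[Prop.~2.10]{Leh04}. The other half is the triangularity argument that also
underlies Weisner's lemma, applied here directly to the moments; for the lattice
treatment of classical mixed cumulants see Speed \cite{Spe83}. What differs from
\cite{Leh04} is the use of the lemma for single tuples. Because of it we never
form a cumulant of products, and there is no need to consider joins of
partitions or to treat cumulants containing the unit separately.
\end{Remark}

\section{Examples}
\label{sec:ex}

\subsection{Classical cumulants}

Let $\alg A$ be an algebra of classical random variables with moments of all
orders. Take independent copies on the infinite product space, and let
$\tilde\phi=\IE$. Then $\phi_\sigma(X)=\prod_{C\in\sigma}\IE\prod_{j\in C}X_j$.
The right hand side of \eqref{eq:good} is now the usual joint cumulant
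\cite{Spe83}, and \eqref{eq:good} is Good's formula \cite{Goo75}.

\subsection{Integer weights}

The roots of unity served only to make the numbers $t(C)$ vanish. Helmert's
contrasts can do this as well. I recall the classical case of the next identity
from elsewhere, although I cannot give a source, and I claim no priority for it.

\begin{Proposition}
In every exchangeability system,
\begin{equation}
\label{eq:helmert}
K_{\hat1_n}(X)=\tilde\phi\Bigl(X_1^{(1)}\prod_{j=2}^n
\bigl(X_j^{(1)}+\dots+X_j^{(j-1)}-(j-1)X_j^{(j)}\bigr)\Bigr),
\end{equation}
with the factors in increasing order of $j$.
\end{Proposition}

\begin{proof}
Apply Lemma~\ref{lem:weights} to the weights $a_j$ in \eqref{eq:helmert}. Let
$m=\min C$. The weight $a_m$ is supported on $[m]$, where $a_j=1$ for all $j>m$.
Hence $t(C)=\sum_k a_m(k)$, which is $1$ for $m=1$ and $0$ for $m>1$. The only
partition all of whose blocks contain $1$ is $\hat1_n$.
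\end{proof}

Multiplying out gives the well known explicit form of the sum in
\eqref{eq:good}, without prior knowledge of the values of $\mu$.

\begin{Corollary}
$\displaystyle
K_{\hat1_n}(X)=\sum_{\pi\in\Pi_n}(-1)^{\abs\pi-1}(\abs\pi-1)!\,\phi_\pi(X)$.
\end{Corollary}

\begin{proof}
The coefficient of $\phi_\pi(X)$ in \eqref{eq:helmert} is the sum of
$\prod_j a_j(h(j))$ over the maps $h$ with $\ker h=\pi$ and $h(j)\le j$ for all
$j$. Choose the values $h(1)=1,h(2),\dots,h(n)$ in turn. If $j$ is not the least
element of its block, then $h(j)$ is forced and has weight $1$. If $j>1$ opens a
block after $q$ earlier blocks, then $h(j)$ must avoid $q$ values of weight $1$.
Since $\sum_k a_j(k)=0$, the remaining values have total weight $-q$. The
coefficient is therefore $\prod_{q=1}^{\abs\pi-1}(-q)$.
\end{proof}

\end{document}
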